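# A Degree Bound for the Invariants of Two Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field of characteristic zero, we show that the conjugation invariants of two $n\times n$ matrices ($n\ge 2$) are generated in degree at most $\lfloor 2n^2/3\rfloor$. The bound is attained for $n=2,3,4$; the best general bound we have found in the literature is $n^2-2$. It comes from an inequality about repeated factors: in an associative algebra satisfying $a^n=0$, a product of $\ell$ factors, $m$ of which are equal, vanishes whenever $\ell+m\ge n^2$. This inequality is sharp for every $n$. We deduce it from the positivity of a quadratic form on the group algebra of a symmetric group. Kuzmin's conjecture, which would give the bound $n(n+1)/2$, remains open.

## 1. Introduction

Let $K$ be a field of characteristic zero, and let $n\ge2$. The group $GL_n(K)$ acts on $d$-tuples of $n\times n$ matrices by simultaneous conjugation. The algebra $C_{n,d}$ of polynomial invariants is generated by the traces
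$$\operatorname{tr}(Y_{i_1}Y_{i_2}\cdots Y_{i_k})$$
of words in the matrices [11, 13]. We write $\beta(n,d)$ for the least integer such that the invariants of degree at most $\beta(n,d)$ generate $C_{n,d}$.

A closely related number is $N(n,d)$, the least $N$ such that $A^N=0$ for every associative $K$-algebra $A$ on $d$ generators satisfying the identity $a^n=0$. By the Dubnov–Ivanov–Nagata–Higman theorem, $N(n)=\sup_d N(n,d)$ is finite, and it equals $\sup_d\beta(n,d)$ (see the survey [3]).

Kuzmin [7] and Razmyslov [13] proved, respectively, the lower and upper bounds in
$$\frac{n(n+1)}2\le N(n)\le n^2 ,$$
and Kuzmin conjectured that the lower bound is the true value. This is known for $n\le4$ [3, 16], and for algebras on two generators when $n=5$ [14]. Goel [5] has recently lowered the upper bound to $n^2-2$ for $n\ge3$. The case of two matrices has received particular attention [1, 4, 15], but we have found no better general bound for it in the literature. We shall prove that
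$$\beta(n,2)\le\left\lfloor\frac{2n^2}3\right\rfloor\qquad\text{and}\qquad N(n,2)\le\left\lfloor\frac{2n^2+1}3\right\rfloor .$$
For two generators this closes, asymptotically, two thirds of the gap between Razmyslov's bound and Kuzmin's. It does not settle Kuzmin's conjecture, even for two generators.

The argument runs as follows. In §2 we recall that both problems lead to a space $P_k$ of linear combinations of $k$-cycles, and that only Young diagrams inside the $n\times n$ square can contribute to $P_k$. This gives Razmyslov's inequality $k\le n^2$. In §3 we adjoin one more symbol and evaluate a positive semidefinite form on the group algebra of $S_{k+1}$. We find that if a nonzero element of $P_k$ is symmetric in $m$ of its symbols, then
$$k+m\le n^2$$
(Theorem 3.3). In §4 we apply this to nil algebras (Theorems 4.1 and 4.2), and in §5 to matrix invariants (Theorems 5.1 and 5.2), in both cases for any $d$. Examples are given in §6, and in §7 we verify that Theorem 4.1 is sharp.

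The contents of §2, and the correspondence between words, traces and permutations, are due to Razmyslov [13] and Procesi [11]. The weights in our quadratic form are those of the $z$-measure on partitions with $z=-z'=n$. For class functions, their positivity goes with the well-known action of $\mathfrak{sl}_2$ on Young diagrams in a rectangle [10, 12], and the computation in §3 may be viewed as a version of that idea for noncentral elements. A connection between rectangular diagrams and matrix invariants also appears in Manivel [8].

## 2. Combinations of long cycles

We fix $n$ throughout. Let $\mathbf QS_k$ be the group algebra of the symmetric group on $\{1,\dots,k\}$, with permutations composed from right to left. We write its elements as $F=\sum_\sigma F(\sigma)\sigma$ and give it the inner product
$$\langle F,G\rangle=\sum_\sigma F(\sigma)G(\sigma).$$
Then $\mathbf QS_k$ is the orthogonal direct sum of its minimal two-sided ideals $I_\lambda$, indexed by the Young diagrams $\lambda$ with $k$ cells. We write $F_\lambda$ for the component of $F$ in $I_\lambda$; it is the product of $F$ with a central idempotent. For $m\le k$ we regard $S_m$ as the subgroup of $S_k$ fixing $m+1,\dots,k$.

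For $U\subset\{1,\dots,k\}$, let $S_U$ be the group of permutations fixing every symbol outside $U$, and put
$$s_U=\sum_{\pi\in S_U}\pi,\qquad a_U=\sum_{\pi\in S_U}\operatorname{sgn}(\pi)\,\pi .$$

**Proposition 2.1.** *Let $F\in\mathbf QS_k$ be a linear combination of $k$-cycles. For any $U$ the following are equivalent:*

*(i) $Fa_U=0$;*

*(ii) $Fs_U=0$;*

*(iii) the sum of the coefficients of $F$ over each coset $\sigma S_U$ is zero.*

*Proof.* The automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ of $\mathbf QS_k$ exchanges $a_U$ and $s_U$, and it sends $F$ to $(-1)^{k-1}F$. Hence (i) and (ii) are equivalent. The sum in (iii) is the coefficient of $\sigma$ in $Fs_U$. ∎

Let $P_k$ be the space of linear combinations of $k$-cycles that satisfy these conditions for every $U$ with $n+1$ elements. (If $k\le n$, no condition is imposed.) We write $\lambda\subset\square$ if $\lambda$ has at most $n$ rows and at most $n$ columns. The next result is the heart of Razmyslov's proof [13].

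**Proposition 2.2.** *If $F\in P_k$, then $F_\lambda=0$ unless $\lambda\subset\square$.*

*Proof.* We may assume $k>n$. Fix $U$ with $n+1$ elements. For any $g\in S_k$ we have
$$Fga_U=Fa_{g(U)}\,g=0,$$
so $F$ annihilates the two-sided ideal generated by $a_U$. This ideal contains $I_\lambda$ exactly when the irreducible representation indexed by $\lambda$ contains the sign representation on restriction to $S_U$. By the branching rule, that happens when $\lambda$ has more than $n$ rows. So $F_\lambda=0$ for such $\lambda$. The same argument with $s_U$ disposes of the diagrams with more than $n$ columns. ∎

## 3. The quadratic form

The Jucys–Murphy elements
$$X_j=(1\ j)+(2\ j)+\dots+(j-1\ \ j),\qquad X_1=0,$$
commute with one another. The content of the cell in row $r$ and column $s$ of a Young diagram is $s-r$. We shall use the following result [6, 9].

**Theorem 3.1.** *If $f$ is a symmetric polynomial in $k$ variables, then $f(X_1,\dots,X_k)$ is central in $\mathbf QS_k$. It acts on $I_\lambda$ as the scalar $f(c_1,\dots,c_k)$, where $c_1,\dots,c_k$ are the contents of the cells of $\lambda$.*

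In particular, the element
$$\Omega_k=\prod_{j=1}^k\,(n^2-X_j^2)$$
is central and acts on $I_\lambda$ as the scalar
$$\omega(\lambda)=\prod_{j=1}^k(n^2-c_j^2).$$
If $\lambda\subset\square$, then $|c_j|\le n-1$ for all $j$, so $\omega(\lambda)>0$. Otherwise $\lambda$ contains one of the cells $(1,n+1)$, $(n+1,1)$. These have content $\pm n$, so $\omega(\lambda)=0$. Thus, for every $k$ and every $H\in\mathbf QS_k$,
$$\langle H,\Omega_kH\rangle=\sum_\lambda\omega(\lambda)\langle H_\lambda,H_\lambda\rangle\ge0 .\tag{1}$$

We shall apply (1) in $\mathbf QS_{k+1}$. Write $t_i=(i\ \ k+1)$ for $1\le i\le k$, so that $X_{k+1}=t_1+\dots+t_k$. For $1\le i\le k+1$, let $E_i$ be the orthogonal projection of $\mathbf QS_{k+1}$ onto the span of the permutations that fix $i$.

**Lemma 3.2.** *Let $k\ge2$, and let $F\in\mathbf QS_k$ be a linear combination of $k$-cycles. Put $F'=(n^2-X_{k+1}^2)F$. Then*
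$$E_{k+1}F'=(n^2-k)F\qquad\text{and}\qquad E_iF'=-t_iFt_i\quad\text{for }1\le i\le k .$$

*Proof.* By linearity we can take $F$ to be a single $k$-cycle $\sigma$. Then
$$F'=(n^2-k)\sigma-\sum_{a\ne b}t_at_b\sigma ,\tag{2}$$
where $a$ and $b$ run over $\{1,\dots,k\}$. The permutation $t_at_b$ is the 3-cycle
$$k+1\mapsto b,\qquad b\mapsto a,\qquad a\mapsto k+1 .$$
Since $\sigma$ fixes $k+1$, each $t_at_b\sigma$ moves $k+1$. This gives the first equation.

Now let $i\le k$. As $k\ge2$ we have $\sigma(i)\ne i$, so $E_i$ kills the first term of (2). The permutation $t_at_b\sigma$ fixes $i$ exactly when $t_at_b$ sends $\sigma(i)$ to $i$. Since $\sigma(i)$ and $i$ are distinct elements of $\{1,\dots,k\}$, this means $b=\sigma(i)$ and $a=i$. Finally $t_{\sigma(i)}=\sigma t_i\sigma^{-1}$, so the one surviving term is
$$-t_it_{\sigma(i)}\sigma=-t_i\sigma t_i .\qquad∎$$

**Theorem 3.3.** *Let $k\ge2$ and $1\le m\le k$. If some nonzero $F\in P_k$ commutes with every element of $S_m$, then $k+m\le n^2$.*

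*Proof.* By Proposition 2.2, the element
$$G=\sum_{\lambda\subset\square}\omega(\lambda)^{-1}F_\lambda$$
of $\mathbf QS_k$ satisfies $\Omega_kG=F$. It commutes with $S_m$, since each $F_\lambda$ does. Also
$$\langle G,F\rangle=\sum_{\lambda\subset\square}\omega(\lambda)^{-1}\langle F_\lambda,F_\lambda\rangle>0 .\tag{3}$$
In the notation of Lemma 3.2,
$$\Omega_{k+1}G=(n^2-X_{k+1}^2)\,\Omega_kG=F' .$$

Let $\Gamma\subset S_{k+1}$ be the group of permutations of $\{1,\dots,m,k+1\}$. The elements $1,t_1,\dots,t_m$ represent the left cosets of $S_m$ in $\Gamma$. Hence
$$H=G+\sum_{i=1}^m t_iGt_i$$
is invariant under conjugation by $\Gamma$. Conjugation preserves the inner product and fixes $\Omega_{k+1}$, so for $i\le m$
$$\langle H,\Omega_{k+1}t_iGt_i\rangle=\langle t_iHt_i,\Omega_{k+1}G\rangle=\langle H,F'\rangle .$$
It follows that
$$\langle H,\Omega_{k+1}H\rangle=(m+1)\langle H,F'\rangle .$$

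Now $G$ is a combination of permutations fixing $k+1$, and $t_iGt_i$ is a combination of permutations fixing $i$. So Lemma 3.2 gives
$$\langle G,F'\rangle=\langle G,E_{k+1}F'\rangle=(n^2-k)\langle G,F\rangle$$
and
$$\langle t_iGt_i,F'\rangle=\langle t_iGt_i,E_iF'\rangle=-\langle t_iGt_i,t_iFt_i\rangle=-\langle G,F\rangle .$$
Adding these, we obtain
$$\langle H,\Omega_{k+1}H\rangle=(m+1)(n^2-k-m)\langle G,F\rangle ,$$
and the conclusion follows from (1) and (3). ∎

*Remark.* The element $G$ need not be a combination of $k$-cycles, and we do not need to know its coefficients. What makes the computation possible is that every projection in Lemma 3.2 is a multiple of a conjugate of $F$.

## 4. Nil algebras

In this section $A$ is an associative $K$-algebra, without unit, in which $a^n=0$ for all $a\in A$. Linearizing this identity gives
$$\sum_{\pi\in S_n}a_{\pi(1)}a_{\pi(2)}\cdots a_{\pi(n)}=0\tag{4}$$
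for all $a_1,\dots,a_n\in A$.

Let $M_\ell$ be the $\mathbf Q$-vector space whose basis consists of the words in which each of the letters $x_1,\dots,x_\ell$ occurs exactly once. Let $J_\ell\subset M_\ell$ be the span of those elements of $M_\ell$ that have the form
$$\sum_{\pi\in S_n}u\,v_{\pi(1)}v_{\pi(2)}\cdots v_{\pi(n)}\,u' ,\tag{5}$$
where $v_1,\dots,v_n$ are nonempty words and $u,u'$ are possibly empty words. By (4), an element of $J_\ell$ vanishes under every substitution of elements of $A$ for the letters. The group $S_\ell$ acts on $M_\ell$ by renaming the letters, and it preserves $J_\ell$.

**Theorem 4.1.** *Let $a_1,\dots,a_\ell\in A$, and suppose $m\ge 1$ of these elements are equal. If $\ell+m\ge n^2$, then $a_1a_2\cdots a_\ell=0$.*

*Proof.* Choose a word $w\in M_\ell$ that has $x_1,\dots,x_m$ in the positions of the $m$ equal factors, and let
$$\bar w=\sum_{\pi\in S_m}\pi\cdot w .$$
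The substitution that takes the $j$th letter of $w$ to $a_j$ takes $\bar w$ to $m!\,a_1\cdots a_\ell$. So it is enough to show that $\bar w\in J_\ell$.

Suppose not. Then there is a linear functional $\phi$ on $M_\ell$ with $\phi(J_\ell)=0$ and $\phi(\bar w)\ne0$. Since $\bar w$ is $S_m$-invariant, we can average and assume that $\phi$ is $S_m$-invariant as well. Put $k=\ell+1$ and
$$F=\sum\phi(x_{i_1}x_{i_2}\cdots x_{i_\ell})\,(k\ i_1\ i_2\ \cdots\ i_\ell),$$
the sum being over all orderings $i_1,\dots,i_\ell$ of $1,\dots,\ell$. Then $F$ is a nonzero combination of $k$-cycles that commutes with $S_m$.

We show that $F\in P_k$ by checking condition (iii) of Proposition 2.1. Let $U$ have $n+1$ elements. We need only consider cosets $\sigma S_U$ in which $\sigma$ is a $k$-cycle. Cut the cycle $\sigma$ just after each element of $U$. This produces $n+1$ nonempty strings, whose last symbols are the elements of $U$.

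The permutations in $\sigma S_U$ are those that agree with $\sigma$ outside $U$. They therefore keep each string intact, and they send the last symbols of the strings to the first symbols by an arbitrary bijection. So the $k$-cycles in the coset are the $n!$ cyclic arrangements of the strings. Write the string containing $k$ as $u'\,k\,u$, and call the others $v_1,\dots,v_n$. On identifying each symbol $i\le\ell$ with the letter $x_i$, we see that the sum of the coefficients of $F$ over the coset is the value of $\phi$ on the element (5). This is zero.

Theorem 3.3 now gives $\ell+1+m\le n^2$, contrary to hypothesis. ∎

**Theorem 4.2.** *For all $n\ge2$ and $d\ge1$,*
$$N(n,d)\le\left\lfloor\frac{d(n^2-1)}{d+1}\right\rfloor+1 .$$
*In particular, $N(n,2)\le\lfloor(2n^2+1)/3\rfloor$.*

*Proof.* In a product of $\ell$ factors taken from $d$ generators, some generator occurs $m\ge\ell/d$ times. If the product is nonzero, Theorem 4.1 gives
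$$\ell+\frac{\ell}{d}\le\ell+m\le n^2-1 .$$
So every product of more than $d(n^2-1)/(d+1)$ generators is zero. ∎

## 5. Matrix invariants

For $\sigma\in S_k$ and generic $n\times n$ matrices $Z_1,\dots,Z_k$, define
$$\operatorname{tr}_\sigma=\sum_{j_1,\dots,j_k=1}^n\ \prod_{i=1}^k (Z_i)_{j_i,\,j_{\sigma(i)}} .$$
This polynomial is the product, over the cycles $(i_1\ \cdots\ i_r)$ of $\sigma$, of the traces $\operatorname{tr}(Z_{i_1}\cdots Z_{i_r})$. Replacing each $Z_i$ by $Z_{\pi(i)}$ takes $\operatorname{tr}_\sigma$ to $\operatorname{tr}_{\pi\sigma\pi^{-1}}$.

If $U$ has $n+1$ elements, we have the familiar identity
$$\sum_{\pi\in S_U}\operatorname{sgn}(\pi)\operatorname{tr}_{\sigma\pi}=0 .\tag{6}$$
Indeed, for fixed $j_1,\dots,j_k$ the corresponding part of the left-hand side is a multiple of
$$\det\bigl((Z_i)_{j_i,\,j_{\sigma(i')}}\bigr)_{i,i'\in U}.$$
Two of the $n+1$ indices $j_{\sigma(i')}$ coincide, so this determinant has two equal columns.

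**Theorem 5.1.** *Let $w$ be a word of length $k\ge2$ in generic $n\times n$ matrices, in which some matrix occurs $m\ge 1$ times. If $k+m>n^2$, then $\operatorname{tr}(w)$ is a polynomial with rational coefficients in traces of shorter words.*

*Proof.* Let $W$ be the $\mathbf Q$-span of the polynomials $\operatorname{tr}_\sigma$ for $\sigma\in S_k$. Let $D\subset W$ be the span of those for which $\sigma$ is not a $k$-cycle. Choose a $k$-cycle $\rho$ and a specialization of the $Z_i$ to letters of $w$ that takes $\operatorname{tr}_\rho$ to $\operatorname{tr}(w)$ and takes each of $Z_1,\dots,Z_m$ to the repeated matrix. Under this specialization
$$f=\sum_{\pi\in S_m}\operatorname{tr}_{\pi\rho\pi^{-1}}$$
becomes $m!\operatorname{tr}(w)$, while every element of $D$ becomes a polynomial in traces of shorter words. So it is enough to show that $f\in D$.

If $f\notin D$, there is a linear functional $\phi$ on $W$ with $\phi(D)=0$ and $\phi(f)\ne0$. As before, we can take $\phi$ to be $S_m$-invariant. Then
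$$F=\sum_{\sigma\in S_k}\phi(\operatorname{tr}_\sigma)\,\sigma$$
is a nonzero combination of $k$-cycles that commutes with $S_m$. By (6), $Fa_U=0$ whenever $U$ has $n+1$ elements, so $F\in P_k$. This contradicts Theorem 3.3. ∎

**Theorem 5.2.** *For all $n\ge2$ and $d\ge1$,*
$$\beta(n,d)\le\left\lfloor\frac{dn^2}{d+1}\right\rfloor .$$
*In particular, the invariants of two $n\times n$ matrices are generated in degree at most $\lfloor2n^2/3\rfloor$.*

*Proof.* Let $w$ be a word of length $k>dn^2/(d+1)$ in $d$ matrices; note that $k\ge2$. Some matrix occurs $m\ge k/d$ times in $w$, and then $k+m>n^2$. By Theorem 5.1, $\operatorname{tr}(w)$ is a polynomial in traces of shorter words. Since traces of words generate $C_{n,d}$, the result follows by induction on $k$. ∎

The group $GL_d(K)$ acts on $C_{n,d}$ by linear substitutions of the matrices. It therefore acts on the space $C^+_{n,d}/(C^+_{n,d})^2$ of generators, where $C^+_{n,d}$ is the ideal of invariants without constant term. Theorem 5.1 restricts the representations that can appear there.

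**Proposition 5.3.** *If the irreducible $GL_d(K)$-module of highest weight $\mu=(\mu_1,\dots,\mu_d)$ occurs in $C^+_{n,d}/(C^+_{n,d})^2$, then*
$$2\mu_1+\mu_2+\dots+\mu_d\le n^2 .$$

*Proof.* Let $k=\mu_1+\dots+\mu_d$; the case $k=1$ is trivial. The weight space of weight $\mu$ is spanned by the classes of traces of words of length $k$ in which the first matrix occurs $\mu_1$ times. By Theorem 5.1 it is zero if $k+\mu_1>n^2$. ∎

## 6. Examples

*Example 1.* For two matrices, Theorem 5.2 compares as follows with the bound of [5], with the bound predicted by Kuzmin's conjecture, and with the known values [1, 3, 4, 15].

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 10 |
|---|---|---|---|---|---|---|---|
| $n^2-2$ | – | 7 | 14 | 23 | 34 | 47 | 98 |
| $\lfloor 2n^2/3\rfloor$ | 2 | 6 | 10 | 16 | 24 | 32 | 66 |
| $n(n+1)/2$ | 3 | 6 | 10 | 15 | 21 | 28 | 55 |
| $\beta(n,2)$ | 2 | 6 | 10 | 15 | ? | ? | ? |

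Thus the bound is exact for $n\le4$, and it exceeds the true value by one for $n=5$.

*Example 2.* The minimal generating set for $C_{5,2}$ found by Đoković [1] contains
$$\operatorname{tr}(Y_1^4Y_2^2Y_1^3Y_2Y_1^2Y_2Y_1Y_2).$$
Here $k=15$ and $m=10$, so $k+m=n^2$. Hence the strict inequality in the hypothesis of Theorem 5.1 is needed.

*Example 3.* The invariants of a single $n\times n$ matrix $Y$ under conjugation by the orthogonal group are generated by traces of words in $Y$ and its transpose [11]. They therefore form a homomorphic image of $C_{n,2}$, and by Theorem 5.2 they are generated in degree at most $\lfloor2n^2/3\rfloor$. For even $n$ the same holds for the symplectic group, with the symplectic adjoint in place of the transpose.

*Example 4.* Kuzmin [7] obtained his lower bound from the word
$$w_n=x^{n-1}y\,x^{n-2}y\cdots x^2y\,xy ,$$
which does not vanish identically in algebras satisfying $a^n=0$ (see also [2]; a proof is given in §7). It has length $\ell=\binom n2+n-1$, and $x$ occurs in it $m=\binom n2$ times. Thus $\ell+m=n^2-1$, and Theorem 4.1 is sharp for every $n$.

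The loss in Theorem 4.2 comes from words in which the generators occur about equally often. To prove Kuzmin's conjecture for two generators, one would need a further argument for such words.

## 7. Kuzmin's word

For completeness we verify the known fact used in Example 4. Let $R$ be the quotient of $K[z_1,\dots,z_n]$ by the ideal generated by the symmetric polynomials without constant term. Let $A$ be the $K$-algebra without unit generated by the matrices
$$x=\operatorname{diag}(z_1,\dots,z_n),\qquad y=e_{12}+e_{23}+\dots+e_{n-1,n}$$
over $R$, where the $e_{ij}$ are the matrix units.

**Proposition 7.1.** *Every $a\in A$ satisfies $a^n=0$, and $w_n\ne0$ in $A$.*

*Proof.* An element $a\in A$ is upper triangular, with diagonal entries $g(z_1),\dots,g(z_n)$ for some polynomial $g$ without constant term. Apart from the leading one, the coefficients of its characteristic polynomial are symmetric polynomials in the $z_i$ without constant term, so they vanish in $R$. The Cayley–Hamilton theorem then gives $a^n=0$.

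The $(1,n)$ entry of $w_n$ is the monomial $z_1^{n-1}z_2^{n-2}\cdots z_{n-1}$, of degree $\binom n2$. Antisymmetrization in the $z_i$ commutes with multiplication by symmetric polynomials and kills all polynomials of degree less than $\binom n2$. So it kills every homogeneous element of degree $\binom n2$ in the ideal defining $R$. But it takes our monomial to the Vandermonde determinant. Hence the monomial is nonzero in $R$. ∎
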